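\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\spnewtheorem{observation}{Observation}{\bfseries}{\rmfamily}

\begin{document}
\title{Hanani-Tutte over the Integers is Undecidable\thanks{The proofs of the lemmas are collected in the appendices.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A drawing of a graph $G$ on an oriented surface is a {\em $\Z$-embedding} if the crossings between any two independent edges, counted with signs, add up to zero. Here {\em independent} means that the edges have no common endpoint. Tutte proved that only planar graphs have $\Z$-embeddings in the plane, which reduces planarity to linear equations.

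We show that on surfaces the same criterion encodes arbitrary Diophantine equations. Deciding, for given $G$ and $g$, whether $G$ has a $\Z$-embedding in the surface of genus $g$ is polynomial-time equivalent to Hilbert's tenth problem over $\Q$, whose undecidability was established in a recent preprint. If the condition is also imposed on the edges at one prescribed vertex, undecidability follows from Matiyasevich's theorem alone. Both results hold for graphs that are subcubic except for three vertices of degree four, and that are known to have genus $g+1$ and an independently even drawing in genus $g$.
\end{abstract}

\section{Introduction}

This paper takes up a theme of ``Hanani-Tutte for Radial Planarity~II'' by Fulek, Pelsmajer and Schaefer~\cite{FPS16}: a strong Hanani-Tutte criterion turns a drawing problem into a system of equations, and the equations can then be solved by an algorithm. We determine what becomes of this method on orientable surfaces when the criterion is taken in its original, integer form.

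Let $S_g$ be the closed oriented surface of genus $g$. In a drawing on $S_g$, every crossing of two oriented edges $e$ and $f$ has a sign. The sum $e\cdot f$ of these signs is the {\em algebraic crossing number} of $e$ and $f$. The drawing is a {\em $\Z$-embedding} if $e\cdot f=0$ for all independent edges $e$ and $f$, and it is {\em independently even} if all these numbers are even.

Tutte~\cite{T70} built his theory of crossing numbers on $\Z$-embeddings, and showed that in the plane they exist only for planar graphs. The same is true of independently even drawings in the plane~\cite{H34,T70} and on the torus~\cite{FPS21}. Fulek and Kyn\v{c}l~\cite{FK19} found a graph of genus $5$ with an independently even drawing on $S_4$. They asked whether keeping the signs repairs the theorem, that is, whether a graph with a $\Z$-embedding in $S_g$ always embeds in $S_g$~\cite[Section~5]{FK19}; see also~\cite[Section~6]{PT19}. We show that the signed criterion is not equivalent to embeddability, nor to any other decidable property.

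\begin{theorem}\label{thm:Q}
Deciding whether a given graph has a $\Z$-embedding in $S_g$, with $g$ part of the input, is polynomial-time equivalent to deciding whether a polynomial with integer coefficients has a rational zero.
\end{theorem}

The second problem is Hilbert's tenth problem over $\Q$. According to a recent preprint of OpenAI~\cite{O26}, no algorithm solves it. Together with Theorem~\ref{thm:Q}, this makes $\Z$-embeddability undecidable. None of our proofs uses~\cite{O26}, and a slight change in the problem removes the need for it altogether. Call a vertex of a drawing {\em balanced} if $e\cdot f=0$ for every two edges $e$ and $f$ incident to it. This is the signed form of the hypothesis in the unified Hanani-Tutte theorem~\cite{FKP17}.

\begin{theorem}\label{thm:Z}
No algorithm decides, given a graph $G$, a vertex $o$ of degree three and an integer $g$, whether $G$ has a $\Z$-embedding in $S_g$ in which $o$ is balanced.
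\end{theorem}

Define the {\em $\Z$-genus} of $G$ as the least $g$ for which $G$ has a $\Z$-embedding in $S_g$. Define the {\em $\Z_2$-genus} in the same way, using independently even drawings. Then
\[ \Z_2\text{-genus}\ \le\ \Z\text{-genus}\ \le\ \text{genus}. \]
All three parameters are minor-monotone, and the outer two are computable. Our reduction produces graphs on which the outer two differ by exactly one, and the value of the middle one tells whether an arbitrary equation has a rational solution. These graphs have only three vertices of degree greater than three. Some such vertices are needed: on subcubic graphs the three parameters agree, by the weak Hanani-Tutte theorem of Cairns and Nikolayevsky~\cite{CN00}. Further consequences are described in Section~\ref{sec:alg}.

Independently even drawings on surfaces were related to matrices of small rank by Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} and by Fulek and Kyn\v{c}l~\cite{FK19b}. Integer versions are due to Pat\'ak and Tancer~\cite{PT19} and Bikeev~\cite{B20}. Pat\'ak and Tancer pointed out that their obstruction is a system of quadratic Diophantine equations of a special kind, and suggested that it might be algorithmically solvable for suitable manifolds. Theorem~\ref{thm:Q} shows that, once the manifold is allowed to vary, these systems are universal already for graphs on surfaces. The result is in the spirit of Sturmfels' theorem on realizing matroids over $\Q$~\cite{S87}. From~\cite{FK19} we borrow two ideas: the special role of $K_{3,4}$ when its four vertices of degree three have equal rotations, and the use of a large grid to synchronize rotations. The arithmetic rests on two observations of Julia Robinson~\cite{R49}.

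In a $\Z$-embedding, every vertex of degree three carries an odd integer, its {\em weight}, which is $\pm1$ in an embedding. We use these weights as unknowns. Drawing $K_{3,3}$ on a torus forces a quadratic equation between its six weights, and this gives multiplication. A wall copies a weight to as many places as we like. Equations built in this way can always be solved with weights $\pm1$ if they can be solved at all. A single copy of $K_{3,4}$ excludes these solutions and supplies the constant needed for addition. Theorems~\ref{thm:Q} and~\ref{thm:Z} both follow from a more precise statement, Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:main}.

Background on Hanani-Tutte theorems can be found in~\cite{S14}, and on graphs in surfaces in~\cite{MT01}.

\section{Terminology}
\label{sec:term}

The graphs in our theorems are simple, but some auxiliary graphs have loops and parallel edges. Every edge has two {\em ends}, and $E(v)$ is the set of ends at the vertex $v$.

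In a {\em drawing}, vertices are distinct points and edges are simple arcs. An edge contains no vertex in its interior, and the interiors of two edges meet in finitely many transversal crossings. A crossing contributes $+1$ to $e\cdot f$ if $f$ passes from the right of $e$ to its left, and $-1$ otherwise. Thus $f\cdot e=-e\cdot f$, and the condition $e\cdot f=0$ does not depend on how the edges are oriented.

A {\em flow} $y$ assigns an integer $y_h$ to every end $h$, so that the two ends of each edge get opposite numbers and the numbers at each vertex add up to zero. We think of $y_h$ as the amount leaving the vertex through $h$, and we write $y_v$ for the restriction of $y$ to $E(v)$. The flows form the group $Z(G)=H_1(G;\Z)$.

An {\em odd matrix} is a skew-symmetric integer matrix all of whose off-diagonal entries are odd. The {\em order matrix} $R$ of a linear order is the odd matrix with $R(h,h')=1$ whenever $h$ precedes $h'$. A {\em matrix system} $A$ on $G$ consists of an odd matrix $A_v$, indexed by $E(v)$, for every vertex $v$. We call $A$ a {\em rotation system} if every $A_v$ is an order matrix. The {\em form} of $A$ is the alternating bilinear form
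\[ \omega_A(y,z)=\frac12\sum_v y_v^TA_vz_v \qquad\text{on } Z(G). \]
It takes integer values. Indeed, $y_v^TA_vz_v\equiv\sum_{h\in E(v)}y_hz_h \pmod 2$, and the two ends of an edge contribute the same product. We write $\rk A$ for the rank of $\omega_A$ over $\Q$, and $\rk_2A$ for its rank modulo $2$. Both numbers are even.

For linear functionals $\alpha$ and $\beta$, let $(\alpha\wedge\beta)(y,z)=\alpha(y)\beta(z)-\beta(y)\alpha(z)$. The ring of rational numbers with odd denominator is denoted by $\Zt$. Polynomials are given as lists of monomials with binary coefficients.

\section{Hanani-Tutte as a Rank Condition}
\label{sec:rank}

We begin by translating drawings into linear algebra. The following lemma is a variant of the criteria in~\cite{FK19b,PT19,B20}. We prove it in Appendix~\ref{app:rank}, because we need to keep track of individual vertices.

\begin{lemma}\label{lem:rank}
Let $G$ be a simple graph, $o$ a vertex of $G$, and $g\ge0$.
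\begin{enumerate}[(i)]
\item $G$ has a $\Z$-embedding in $S_g$ if and only if it has a matrix system $A$ with $\rk A\le 2g$.
\item $G$ has a $\Z$-embedding in $S_g$ with $o$ balanced if and only if it has a matrix system $A$ with $\rk A\le 2g$ in which $A_o$ is an order matrix.
\item $G$ embeds in $S_g$ if and only if it has a rotation system $A$ with $\rk A\le2g$.
\item If $G$ has a matrix system $A$ with $\rk_2A\le 2g$, then it has an independently even drawing on $S_g$.
\end{enumerate}
\end{lemma}

\subsection{Working with Matrix Systems}

Only the values of $A_v$ on vectors with coordinate sum zero affect $\omega_A$. In particular, a vertex contributes nothing to $\omega_A(y,z)$ if $y$ and $z$ together use at most two of its ends.

Suppose that $v$ has degree three, and number its ends $1,2,3$. The {\em weight} of $v$ with respect to this order is the odd integer
\[ w=A_v(1,2)+A_v(2,3)+A_v(3,1). \]
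It corresponds to the Wu number of a triod~\cite{AMS24}. Substituting $y_3=-y_1-y_2$ and $z_3=-z_1-z_2$ gives the following.

\begin{observation}\label{obs:cubic}
A vertex $v$ of degree three and weight $w$ satisfies
\[ y_v^TA_vz_v=w\,(y_1z_2-y_2z_1). \]
\end{observation}

The weight is unchanged by a cyclic shift of the order, and changes sign when the order is reversed. If $R$ is the order matrix, then $wR$ has weight $w$. In a rotation system all weights are $\pm1$.

For an order matrix $R$ and two intervals $I<J$ of the order, the terms of $a^TRb$ with one index in $I$ and the other in $J$ add up to
$\sum_Ia_h\sum_Jb_h-\sum_Ja_h\sum_Ib_h$. This proves a second observation.

\begin{observation}\label{obs:blocks}
Divide a linear order into intervals. If the entries of $a$ and of $b$ add up to zero on each interval, then $a^TRb$ is the sum of the corresponding expressions for the individual intervals.
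\end{observation}

\section{Hanani-Tutte and Diophantine Equations}
\label{sec:main}

We can now state the precise form of our result.

\begin{theorem}\label{thm:main}
Given a polynomial $P\in\Z[x_1,\ldots,x_n]$, one can construct in polynomial time a simple graph $G$, a vertex $o$ of degree three, and an integer $g$ with the following properties.
\begin{enumerate}[(i)]
\item Three vertices of $G$ have degree four, and all others have degree at most three.
\item $G$ has genus $g+1$, and it has an independently even drawing on $S_g$.
\item $G$ has a $\Z$-embedding in $S_g$ if and only if $P$ has a zero in $\Zt^n$.
\item $G$ has a $\Z$-embedding in $S_g$ with $o$ balanced if and only if $P$ has a zero in $\Z^n$.
\end{enumerate}
\end{theorem}

The ring $\Zt$ appears because multiplying a matrix system by an odd integer does not change its rank. Only ratios of weights can therefore be controlled, unless a balanced vertex fixes the scale.

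\subsection{Working with Rigid Vertices}
\label{sec:rigid}

Let $M$ be a graph in which some vertices of degree at least three are declared {\em rigid}. Each rigid vertex $v$ comes with a linear order of $E(v)$, with order matrix $R_v$. A matrix system on $M$ is {\em admissible} if at every rigid vertex we have $A_v=m_vR_v$ for an odd integer $m_v$, the {\em scalar} of $v$.

Rigid vertices can be simulated by ordinary ones. Fix $g\ge 0$, and let $v$ be a rigid vertex with ends $h_1,\ldots,h_d$, in this order. Its {\em wall} consists of $N=3g+4$ cycles
\[ C_i=a_{i,1}\,b_{i,1}\,a_{i,2}\,b_{i,2}\cdots a_{i,d}\,b_{i,d} \qquad (1\le i\le N) \]
and the edges $b_{i,j}a_{i+1,j}$ for $i<N$. We replace $v$ by its wall, attaching the end $h_j$ to $b_{N,j}$. Doing so for all rigid vertices gives a graph $W_g(M)$, in which all wall vertices have degree at most three.

The next lemma is an algebraic counterpart of the fact that a large grid in a fixed surface has a flat subgrid~\cite{GRS04}.

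\begin{lemma}\label{lem:wall}
Let $G=W_g(M)$.
\begin{enumerate}[(i)]
\item For every admissible system $A$ on $M$ there is a matrix system $A'$ on $G$ that agrees with $A$ at the non-rigid vertices and satisfies $\rk A'=\rk A$ and $\rk_2A'=\rk_2A$. If $A$ is a rotation system, then so is $A'$.
\item For every matrix system $A'$ on $G$ with $\rk A'\le2g$ there is an admissible system $A$ on $M$ that agrees with $A'$ at the non-rigid vertices and satisfies $\rk A\le\rk A'$. Each scalar of $A$ is the weight in $A'$ of some vertex of degree three.
\end{enumerate}
\end{lemma}

We use rigid vertices to make weights in different places equal. A {\em network} consists of a set of {\em variables} and a list of disjoint connected graphs, the {\em gadgets}. Some gadget vertices of degree three are {\em terminals}. Each terminal $p$ belongs to one variable and has a linear order of its ends, with order matrix $R_p$. Every variable has at least one terminal.

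An {\em assignment} chooses an odd integer $m_x$ for every variable $x$, and an odd matrix for every gadget vertex that is not a terminal. Giving each terminal $p$ of $x$ the matrix $m_xR_p$, we obtain a matrix system $A^\Gamma$ on every gadget $\Gamma$.

Let $J$ be the bipartite multigraph on the variables and gadgets that has one edge for each terminal, joining its variable to its gadget. Let $c$ be the cycle rank of $J$, that is, the rank of $Z(J)$.

The {\em graph $M$ of the network} is obtained as follows. For every variable $x$, identify all terminals of $x$ to a single rigid vertex $v_x$, and add a loop $\ell_p$ at $v_x$ for each of these terminals $p$. The order at $v_x$ is a concatenation of intervals of length five, one for each terminal $p$:
\[ \text{one end of }\ell_p,\qquad\text{the three ends of $p$ in their order},\qquad\text{the other end of }\ell_p. \]
Assignments are then the same thing as admissible systems on $M$.

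\begin{lemma}\label{lem:network}
Every assignment $A$ satisfies
\[ \rk A=2c+\sum_\Gamma\rk A^\Gamma \qquad\text{and}\qquad \rk_2A=2c+\sum_\Gamma\rk_2A^\Gamma . \]
\end{lemma}

\subsection{Components of the Construction}
\label{sec:comp}

In $K_{3,3}$ and $K_{3,4}$ we call the vertices of one side $q_1,q_2,q_3$, and those of the other side $p_1,p_2,\ldots$. Weights refer to the {\em standard order}, in which the ends at a vertex are sorted by the index of the neighbor.

\begin{lemma}\label{lem:K33}
Let $A$ be a matrix system on $K_{3,3}$ in which $p_i$ has weight $a_i$ and $q_j$ has weight $b_j$. Then $\rk A=2$ if
\[ a_1a_2+a_2a_3+a_3a_1=b_1b_2+b_2b_3+b_3b_1, \]
and $\rk A=4$ otherwise.
\end{lemma}

The second gadget is the only place where vertices of degree four occur. Part~(iii) below is contained in~\cite{FK19}. Parts~(i) and~(ii) describe what happens over the integers.

\begin{lemma}\label{lem:K34}
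Let $a$ and $b$ be odd integers. Consider the matrix systems $A$ on $K_{3,4}$ with fixed matrices at $p_1,p_2,p_3,p_4$, of weights $a,a,a,b$.
\begin{enumerate}[(i)]
\item We always have $\rk A\ge2$. If $b=a$, then $\rk A\ge4$.
\item If $b=-3a$, then some choice of matrices at $q_1,q_2,q_3$ gives $\rk A=2$.
\item If $a=b=1$, then some choice of matrices at $q_1,q_2,q_3$ gives $\rk_2A\le2$, and some choice of order matrices gives $\rk A\le4$.
\end{enumerate}
\end{lemma}

Finally, we bring equations into a shape that $K_{3,3}$ can express. A {\em literal} is an expression $x$ or $1-x$, where $x$ is a variable. A {\em product system} is a set of equations $\ell_1\ell_2=\ell_3$ between literals. It has two distinguished variables $u$ and $t$, and it contains the equation $t\cdot t=u$. A {\em solution} is always required to have $u=1$.

\begin{lemma}\label{lem:arith}
Given $P\in\Z[x_1,\ldots,x_n]$, one can construct in polynomial time a product system $\Sigma$ such that
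\begin{enumerate}[(i)]
\item for $K=\Z$ and for $K=\Zt$, the system $\Sigma$ has a solution in $K$ with $t=-1$ if and only if $P$ has a zero in $K^n$, and
\item $\Sigma$ has a solution in $\{0,1\}$ with $t=1$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $\Sigma$ be the product system from Lemma~\ref{lem:arith}, and let $k$ be the number of its equations. We build a network whose variables are those occurring in $\Sigma$. To {\em label} a vertex by $x$ means to make it a terminal of $x$ with the standard order. To label it by $1-x$ means to make it a terminal of $x$ with the reverse order. There are three kinds of gadgets.
\begin{itemize}
\item For each equation $\ell_1\ell_2=\ell_3$, take a copy of $K_{3,3}$. Label $p_1,p_2,p_3$ by $\ell_1,\ell_2,u$, and label $q_1,q_2,q_3$ by $\ell_3,u,u$.
\item Take one copy of $K_{3,4}$, and label $p_1,p_2,p_3,p_4$ by $u,u,u,t$.
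\item Take one gadget consisting of a terminal of $u$ and a vertex $o$, joined by three parallel edges. Order these edges in the same way at both vertices.
\end{itemize}
Let $M$ be the graph of this network and $c$ the cycle rank defined in Section~\ref{sec:rigid}. Put
\[ g=c+k+1 \qquad\text{and}\qquad G=W_g(M). \]
The construction takes polynomial time. The graph $G$ is simple, because different ends at a rigid vertex are attached to different, non-adjacent wall vertices. Its only vertices outside the walls are $o$ and the vertices $q_1,q_2,q_3$ of $K_{3,4}$. This proves~(i).

Given an assignment, define the {\em value} of a variable $x$ by
\[ \val(x)=\frac{m_u+m_x}{2m_u}\in\Zt, \]
and let $\val(1-x)=1-\val(x)$. Then $\val(u)=1$, and a vertex labeled by the literal $\ell$ has weight $m_u(2\val(\ell)-1)$ in the standard order.

In the gadget of the equation $\ell_1\ell_2=\ell_3$ we have $a_3=b_3=m_u$. Hence the difference between the two sides of the equation in Lemma~\ref{lem:K33} is
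\[ (a_1+m_u)(a_2+m_u)-(b_1+m_u)(b_2+m_u)=4m_u^2\bigl(\val(\ell_1)\val(\ell_2)-\val(\ell_3)\bigr). \]
By Observation~\ref{obs:cubic}, the gadget containing $o$ has rank $0$ if the weight of $o$ is $-m_u$, and rank $2$ otherwise. Lemmas~\ref{lem:network}, \ref{lem:K33} and~\ref{lem:K34}(i) now show that every assignment has rank at least $2c+2k+2=2g$. Equality holds if and only if
\begin{enumerate}[(a)]
\item the values solve $\Sigma$,
\item the gadget $K_{3,4}$ has rank $2$, and
\item the weight of $o$ is $-m_u$.
\end{enumerate}

\smallskip\noindent
{\bf From drawings to zeros.}
Suppose that $G$ has a $\Z$-embedding in $S_g$. By Lemma~\ref{lem:rank} it has a matrix system $A'$ with $\rk A'\le2g$. Lemma~\ref{lem:wall}(ii) turns $A'$ into an assignment of rank at most $2g$, which must satisfy (a), (b) and~(c). By~(a) we have $\val(t)^2=1$. By~(b) and Lemma~\ref{lem:K34}(i) we have $m_t\ne m_u$, so $\val(t)\neq1$. Therefore
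\begin{equation}\label{eq:t}
\val(t)=-1,
\end{equation}
and $P$ has a zero in $\Zt^n$ by Lemma~\ref{lem:arith}.

If $o$ is balanced, we can take $A'_o$ to be an order matrix. Then~(c) gives $m_u=\pm1$. All values are now integers, and $P$ has a zero in $\Z^n$.

\smallskip\noindent
{\bf From zeros to drawings.}
Suppose that $P$ has a zero in $\Zt^n$. Take a solution $(\bar x)$ of $\Sigma$ in $\Zt$ with $\bar t=-1$, and let $d$ be an odd common denominator of its entries. For each variable $x$ put $m_x=d(2\bar x-1)$. These are odd integers, $m_u=d$, and $\val(x)=\bar x$, so (a) holds. Since $m_t=-3m_u$, Lemma~\ref{lem:K34}(ii) provides matrices at $q_1,q_2,q_3$ for which (b) holds. We obtain~(c) by giving $o$ the matrix $-dR$, where $R$ is its order matrix. The assignment has rank $2g$, so $G$ has a $\Z$-embedding in $S_g$ by Lemmas~\ref{lem:wall}(i) and~\ref{lem:rank}(i).

If $P$ has a zero in $\Z^n$, we can take $d=1$. The matrix $-R$ is the order matrix of the reversed order, so $o$ can be made balanced by Lemma~\ref{lem:rank}(ii). This completes the proof of (iii) and~(iv).

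\smallskip\noindent
{\bf The genus of $G$.}
If $G$ embedded in $S_g$, then in the argument leading to~\eqref{eq:t} we could take $A'$ to be a rotation system. By Lemma~\ref{lem:wall}(ii) all scalars would be $\pm1$, so all values would lie in $\{0,1\}$. This contradicts~\eqref{eq:t}. Hence the genus of $G$ is at least $g+1$.

Now take the solution $(\bar x)$ from Lemma~\ref{lem:arith}(ii). Put $m_x=2\bar x-1=\pm1$, and give $o$ the matrix $-R$. Then (a) and (c) hold, and $m_t=m_u=1$. We complete the assignment in the two ways offered by Lemma~\ref{lem:K34}(iii). By Lemma~\ref{lem:network}, the first gives $\rk_2A\le2g$, and the second gives a rotation system with $\rk A\le2g+2$. By Lemmas~\ref{lem:wall}(i) and~\ref{lem:rank}, the graph $G$ has an independently even drawing on $S_g$ and an embedding in $S_{g+1}$. This proves~(ii), and with it the theorem.\qed

\medskip
Any polynomial with an integer zero thus gives a negative answer to the question of Fulek and Kyn\v{c}l for some $g$. A network designed by hand does so in small genus.

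\begin{example}\label{ex:seven}
Take variables $u,x,t$ and two gadgets. In $K_{3,3}$, label $q_1,q_2,q_3$ by $u$, label $p_1$ by $t$ and $p_3$ by $x$, and leave $p_2$ unlabeled. In $K_{3,4}$, label $p_1,p_2,p_3,p_4$ by $x,x,x,t$. The multigraph $J$ is connected and has $5$ vertices and $9$ edges, so $c=5$. Let $G=W_7(M)$.

Choose $m_u=m_x=1$ and $m_t=-3$, and give the unlabeled vertex $p_2$ weight $-3$. As $9-3-3=3$, both gadgets can be given rank $2$. The total rank is $14$, so $G$ has a $\Z$-embedding in $S_7$.

An embedding in $S_7$ would give an assignment in which both gadgets have rank $2$ and all weights are $\pm1$. The equation of Lemma~\ref{lem:K33} then reads $a_1a_2+a_2a_3+a_3a_1=3$. It forces $m_t=m_x$, contrary to Lemma~\ref{lem:K34}(i). Adding $g-7$ unlabeled copies of $K_{3,3}$ to the network, and using $W_g$, gives an example for every $g\ge7$.
\end{example}

\section{Algorithms}
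\label{sec:alg}

Matiyasevich~\cite{M70} proved that no algorithm decides whether a polynomial with integer coefficients has an integer zero. Theorem~\ref{thm:Z} is therefore immediate from Theorem~\ref{thm:main}(iv). For Theorem~\ref{thm:Q} it remains to pass between $\Q$ and $\Zt$.

\begin{proof}[of Theorem~\ref{thm:Q}]
Let $F\in\Z[x_1,\ldots,x_n]$ have degree $\delta$, and put
\[ P=\bigl(y^\delta F(y_1/y,\ldots,y_n/y)\bigr)^2+\bigl(yw-1-r_1^2-r_2^2-r_3^2-r_4^2\bigr)^2 . \]
In a zero of $P$ over $\Zt$ we have $y\neq0$, so such a zero yields a rational zero of $F$. Conversely, write a rational zero of $F$ with a common denominator $y\ge1$. Taking $w=1$ and writing $y-1$ as a sum of four squares gives an integer zero of $P$. So Theorem~\ref{thm:main}(iii) reduces Hilbert's tenth problem over $\Q$ to $\Z$-embeddability.

For the other reduction we use the fact, going back to Robinson~\cite{R49}, that a rational number $\xi$ lies in $\Zt$ if and only if $7\xi^2+2$ is a sum of three rational squares. To see this, write $\xi=a/b$ in lowest terms. Modulo $8$, the number $7a^2+2b^2$ is $1$, $2$ or $6$ if $b$ is odd, and $7$ if $b$ is even. Now apply Legendre's three-square theorem.

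Let $G$ and $g$ be given. We may assume that $g\le|E(G)|$, since $G$ embeds in $S_g$ otherwise. Write each entry above the diagonal of each $A_v$ as $2\xi+1$, with a new unknown $\xi$, and use three more unknowns to express that $\xi\in\Zt$. Introduce unknown rational functionals $\alpha_i,\beta_i$ on $Z(G)$, and require that $\omega_A=\sum_{i=1}^g\alpha_i\wedge\beta_i$ on a basis of fundamental cycles. Every matrix system of rank at most $2g$ gives a rational solution. Conversely, multiplying the matrices of a rational solution by an odd common denominator gives a matrix system of rank at most $2g$. By Lemma~\ref{lem:rank}(i), the sum of the squares of all these equations has a rational zero if and only if $G$ has a $\Z$-embedding in $S_g$.
\qed\end{proof}

It is essential that $g$ is part of the input. For fixed $g$, the graphs with a $\Z$-embedding in $S_g$ form a minor-closed class~\cite[Section~1]{B20}. By the theorems of Robertson and Seymour~\cite{RS95,RS04}, this class has a finite list of excluded minors and can be recognized in polynomial time. These algorithms exist, but they cannot be found uniformly.

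\begin{corollary}
Assume that Hilbert's tenth problem over $\Q$ is undecidable, as stated in~\cite{O26}.
\begin{enumerate}[(i)]
\item No algorithm computes from $g$ the excluded minors for $\Z$-embeddability in $S_g$.
\item There is no computable function $f$ such that every $n$-vertex graph with a $\Z$-embedding in $S_g$ has one with at most $f(n,g)$ crossings.
\item For no $\varepsilon>0$ is there an algorithm that approximates the $\Z$-genus of $n$-vertex graphs with additive error at most $n^{1-\varepsilon}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we could otherwise decide $\Z$-embeddability. For~(i), test the excluded minors. For~(ii), a $\Z$-embedding with at most $f(n,g)$ crossings gives a matrix system of rank at most $2g$ with entries of absolute value at most $2f(n,g)+1$, by~\eqref{eq:system} in Appendix~\ref{app:rank}. There are finitely many such systems to try. For~(iii), Lemma~\ref{lem:rank}(i) shows that the $\Z$-genus is additive over components. Applying the algorithm to $k$ disjoint copies of $G$, where $(k|V(G)|)^{1-\varepsilon}<k/2$, determines the $\Z$-genus of $G$ exactly.
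\qed\end{proof}

\section{Open Questions}
\label{sec:open}

A $\Z$-embedding in $S_g$ guarantees an embedding for $g\le1$~\cite{T70,FPS21}, and does not for $g\ge7$. We do not know what happens for $2\le g\le6$. We also do not know whether $\Z$-embeddability is decidable for graphs with at most two vertices of degree greater than three.

Our reduction needs surfaces of growing genus. One could instead fix the surface and minimize $\sum|e\cdot f|$ over all drawings, the sum being taken over the pairs of independent edges. Is this independent algebraic crossing number computable on every fixed orientable surface?

Finally, the condition $e\cdot f=0$ can be strengthened to the requirement that independent edges do not cross at all. Whether a graph with such a drawing on a surface must embed in that surface is asked in~\cite[Section~5]{FK19}. Our results do not settle this, since our drawings rely on cancellation between crossings of opposite signs.

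\appendix

\section{Additional Material for Section~\ref{sec:rank}}
\label{app:rank}

Orient the edges of $G$, and let $y_e$ be the value of a flow $y$ at the initial end of $e$. In this way $Z(G)$ becomes a subgroup of $\Z^{E(G)}$. Let $\mathcal D$ be a drawing of $G$ on $S_g$, in which we temporarily allow edges to cross themselves. It maps each flow $y$ to a homology class $\mathcal D(y)\in H_1(S_g;\Z)$. Let $R$ be the rotation system obtained by listing the ends at each vertex counterclockwise. We claim that the intersection number of two such classes is
\begin{equation}\label{eq:int}
\mathcal D(y)\cdot\mathcal D(z)=\omega_R(y,z)+\sum_{e\ne f}y_ez_f\,(e\cdot f),
\end{equation}
where the sum is over ordered pairs of edges.

Choose a small disc around each vertex. Outside these discs, represent $z$ by copies of the edges pushed slightly to their left. The crossings outside the discs contribute the sum in~\eqref{eq:int}; a self-crossing of an edge yields two crossings of opposite signs.

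In the disc around $v$ we have two chains with boundaries $\sum_hy_hX_h$ and $\sum_hz_hY_h$, where $X_h$ and $Y_h$ are nearby points on the circle. Their intersection number is $\frac12\sum_{h,h'}\pm y_hz_{h'}$, with the plus sign if $X_h$ precedes $Y_{h'}$ in the counterclockwise order. This is immediate for two chords, and follows in general by bilinearity. The terms with $h\ne h'$ add up to $\frac12y_v^TR_vz_v$. At the initial end $h$ of an edge $Y_h$ follows $X_h$, while at the other end it precedes it. So the terms with $h=h'$ cancel in pairs, and~\eqref{eq:int} follows.

\begin{proof}[of Lemma~\ref{lem:rank}]
Let $\mathcal D$ be a $\Z$-embedding. For distinct ends $h,h'\in E(v)$, let $h\cdot h'$ be the algebraic crossing number of their edges when both are oriented away from $v$. Define a matrix system by
\begin{equation}\label{eq:system}
A_v(h,h')=R_v(h,h')+2\,(h\cdot h').
\end{equation}
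Independent edges contribute nothing to~\eqref{eq:int}, and two adjacent edges share exactly one vertex. Hence $\omega_A(y,z)=\mathcal D(y)\cdot\mathcal D(z)$, and $\rk A\le2g$. If $o$ is balanced, then $A_o=R_o$. If $\mathcal D$ is an embedding, then $A=R$. This proves the forward implications of (i), (ii) and~(iii).

A rotation system $R$ determines a cellular embedding of each component of $G$ in a closed oriented surface. The flows of the component map onto the first homology of that surface. By~\eqref{eq:int}, the rank $\rk R$ is twice the sum of the genera of these surfaces. Taking a connected sum completes the proof of~(iii).

Now let $A$ be a matrix system with $\rk A\le2g$. By the normal form of skew-symmetric integer matrices~\cite[Chapter~IV]{N72}, there are integer functionals $\alpha_i,\beta_i$ on $Z(G)$ with $\omega_A=\sum_{i=1}^g\alpha_i\wedge\beta_i$. Use them as coordinates with respect to a symplectic basis of $H_1(S_g;\Z)$. This gives a homomorphism $\varphi\colon Z(G)\to H_1(S_g;\Z)$ with $\varphi(y)\cdot\varphi(z)=\omega_A(y,z)$.

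Draw a spanning forest of $G$ inside a disc. Add each remaining edge so that its fundamental cycle has the class prescribed by $\varphi$. The resulting drawing satisfies $\mathcal D(y)=\varphi(y)$ for all flows $y$. If $A_o$ is an order matrix, redraw the edges near $o$ so that $R_o=A_o$.

Define an alternating form $N$ on $\Z^{E(G)}$ as follows. For independent edges let $N(e,f)=e\cdot f$. For two edges oriented away from a common vertex $v$, with ends $h$ and $h'$ there, let
\[ N(e,f)=e\cdot f-\tfrac12\bigl(A_v(h,h')-R_v(h,h')\bigr). \]
Reversing an edge changes the sign. By~\eqref{eq:int}, any two flows satisfy
\[ N(y,z)=\mathcal D(y)\cdot\mathcal D(z)-\omega_A(y,z)=0 . \]

Let $e^*$ be the coordinate functional of the edge $e$, and let $\delta_v$ be the functional measuring the net outflow at $v$. The group $Z(G)$ is a direct summand of $\Z^{E(G)}$, and the integer functionals that vanish on it are the integer combinations of the $\delta_v$. Extend a basis of $Z(G)$ to a basis of $\Z^{E(G)}$, and expand $N$ in wedge products of the dual basis. Each term with a nonzero coefficient has a factor that vanishes on $Z(G)$. So $N$ is an integer combination of the forms $e^*\wedge\delta_v$.

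Each of these forms can be added to $N$, with either sign, by redrawing $e$. If $v$ is not an endpoint of $e$, form the connected sum of $e$ with a small circle around $v$, oriented as needed. If $v$ is an endpoint of $e$, let $e$ spiral once around $v$, very close to $v$. Either move changes $e\cdot f$ by $\pm\delta_v(f)$ for all $f\ne e$, and preserves $R$ and the homology classes. We can therefore reach $N=0$.

It remains to remove self-crossings. Take the first self-crossing of an edge $e$ as seen from its endpoint $v$. Push the later branch along the initial arc of $e$ and over $v$. This reduces the number of self-crossings by one and changes $N$ by $\pm e^*\wedge\delta_v$. A spiral near $v$ undoes the change without creating self-crossings. In the end we have a drawing with $N=0$. It is a $\Z$-embedding, and $o$ is balanced if $A_o=R_o$. This proves (i) and~(ii).

For~(iv), choose integer functionals with $\omega_A\equiv\sum_{i=1}^g\alpha_i\wedge\beta_i\pmod2$, and repeat the construction. Now $N$ is even on flows, so it is congruent modulo $2$ to a combination of the forms $e^*\wedge\delta_v$. The same moves make all values of $N$ even, and the drawing is then independently even.
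\qed\end{proof}

\section{Additional Material for Section~\ref{sec:rigid}}

Draw the wall of a rigid vertex in the plane. The cycles $C_i$ are concentric circles with $C_1$ innermost, the index $j$ increases counterclockwise, and the ends $h_j$ point outward. Weights of wall vertices refer to the counterclockwise order in this drawing. The bounded faces are the interior of $C_1$ and the hexagons
\[ H_{i,j}=b_{i,j}\,a_{i,j+1}\,b_{i,j+1}\,a_{i+1,j+1}\,b_{i+1,j}\,a_{i+1,j}\qquad(1\le i<N), \]
where $j$ is taken modulo $d$. We need two calculations for an arbitrary matrix system $A'$ on $G$. We write $w_x$ for the weight of $x$.

First, let $\eta$ be the unit flow running counterclockwise around a bounded face. At a vertex $x$ of degree three on this face, call the end that is not on the face the {\em leg} $l_x$. The counterclockwise order at $x$ is: the end by which $\eta$ leaves, the end by which $\eta$ enters, the leg. So $\eta_x=(1,-1,0)$, and Observation~\ref{obs:cubic} gives
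\begin{equation}\label{eq:face}
2\,\omega_{A'}(\eta,z)=-\sum_xw_x\,z_{l_x}
\end{equation}
for every flow $z$. Note that $\sum_xz_{l_x}=0$, since this is the net amount leaving the face.

Second, for $i<N$ let the {\em comb} $T_i$ consist of $C_i$ without the edge $b_{i,d}a_{i,1}$, together with the $d$ paths $b_{i,j}\,a_{i+1,j}\,b_{i+1,j}\cdots a_{N,j}\,b_{N,j}$. It is a tree. Let $y$ and $z$ be flows whose support inside the wall lies in $T_i$, and let $y_j$ and $z_j$ be their values at $h_j$. Only the vertices $b_{i,j}$ of the wall can contribute to the form. The counterclockwise order at $b_{i,j}$ starts with the end toward $a_{i,j}$, where $y$ has value $y_1+\cdots+y_{j-1}$. Next comes the end toward $a_{i+1,j}$, where $y$ has value $y_j$. If all $b_{i,j}$ have the same weight $m$, then the contribution of the wall to $2\,\omega_{A'}(y,z)$ is
\begin{equation}\label{eq:comb}
m\sum_{j'<j}(y_{j'}z_j-y_jz_{j'}).
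\end{equation}
This is exactly the contribution of a rigid vertex with scalar $m$.

\begin{proof}[of Lemma~\ref{lem:wall}]
(i) At every vertex in the wall of $v$, use $m_v$ times the order matrix of the counterclockwise order. If $m_v=\pm1$, these are order matrices. By~\eqref{eq:face}, the flows around bounded faces are orthogonal to all flows.

Every flow $z$ of $G$ agrees outside the walls with a unique flow $z'$ that uses only the comb $T_1$ in each wall. The difference $z-z'$ lies inside the walls, so it is a combination of bounded faces. The flows $z'$ correspond bijectively to the flows of $M$. By~\eqref{eq:comb}, the form $\omega_{A'}$ is the pullback of $\omega_A$ under the surjection $z\mapsto z'$. Hence both ranks are preserved.

(ii) Fix a wall, and consider the $g+1$ indices $i=2,5,\ldots,3g+2$. We claim that for one of them, the weight is constant on each hexagon $H_{i,j}$.

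Suppose not. For each of these indices $i$, choose a hexagon $H_i=H_{i,j}$ containing two vertices $x_i$ and $x_i'$ of different weights. All vertices of these hexagons have degree three, and the hexagons are pairwise disjoint. Let $D$ be the wall with their vertices deleted. It contains the cycles $C_1,C_4,\ldots,C_{3g+4}$. What is left of $C_i$ and of $C_{i+1}$ is two paths. Since $d\ge3$, these paths are joined to each other, the first is joined to $C_{i-1}$, and the second is joined to $C_{i+2}$. So $D$ is connected. Moreover, every leg of $H_i$ leads to $D$.

Let $\eta_i$ be the unit flow around $H_i$. Let $z_i$ be the unit flow that enters $H_i$ through the leg of $x_i$, follows $H_i$ to $x_i'$, leaves through the leg of $x_i'$, and returns through $D$. By~\eqref{eq:face} we have $\omega_{A'}(\eta_i,z_i)\ne0$. Flows with vertex-disjoint supports are orthogonal, so $\omega_{A'}(\eta_i,z_{i'})=0$ and $\omega_{A'}(\eta_i,\eta_{i'})=0$ for $i\ne i'$. The matrix of $\omega_{A'}$ on these $2g+2$ flows therefore has the block form
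$\left(\begin{smallmatrix}0&\Delta\\-\Delta&*\end{smallmatrix}\right)$
with $\Delta$ diagonal and nonsingular. This contradicts $\rk A'\le2g$ and proves the claim.

For the index $i$ given by the claim, $b_{i,j}$ and $b_{i,j+1}$ lie on a common hexagon $H_{i,j}$. So all $b_{i,j}$ have the same weight $m$, which we take as the scalar of the rigid vertex. Do this for every wall, and restrict $\omega_{A'}$ to the flows that use only the chosen comb $T_i$ in each wall. By~\eqref{eq:comb}, the restriction is the form of an admissible system $A$ on $M$. Hence $\rk A\le\rk A'$.
\qed\end{proof}

We turn to networks.

\begin{proof}[of Lemma~\ref{lem:network}]
Let $\mathbb F$ be $\Q$ or the field with two elements. Let $V$ be the space of flows of $M$ over $\mathbb F$, with the form $\omega$ induced by $\omega_A$. For a terminal $p$ of the variable $x$, let $\sigma_p(z)$ be the sum of $z$ over the three ends of $p$. Let $\lambda_p$ be the flow with value $1$ at the first end of $\ell_p$, value $-1$ at its second end, and value $0$ elsewhere. The ends lying between the two ends of $\ell_p$ are exactly those of $p$. So, already over $\Z$,
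\[ \omega_A(\lambda_p,z)=m_x\,\sigma_p(z). \]

Let $L\subseteq V$ be the span of the $\lambda_p$. As every $m_x$ is odd, $L^\perp$ is the common kernel of the $\sigma_p$. It is the direct sum of $L$ and the flow spaces of the gadgets. The numbers $\sigma_p(z)$ form a flow in $J$, with each edge oriented from its variable to its gadget. Every flow in $J$ arises in this way, because the gadgets are connected. Hence $L^\perp$ has codimension $c$ in $V$.

Choose $\mu_1,\ldots,\mu_c\in L$ and $z_1,\ldots,z_c\in V$ such that the matrix $\omega(\mu_i,z_j)$ is the identity. Then $L^\perp$ is the orthogonal complement of $\mu_1,\ldots,\mu_c$. Since $\omega$ vanishes on $L$, the $2c$ chosen vectors span a subspace $B$ on which $\omega$ is nondegenerate. Thus $V=B\oplus B^\perp$ and $L^\perp=\langle\mu_1,\ldots,\mu_c\rangle\oplus B^\perp$. The $\mu_i$ are orthogonal to $L^\perp$, so
\[ \rk\omega=2c+\rk\omega|_{B^\perp}=2c+\rk\omega|_{L^\perp}. \]
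Finally, $L$ is orthogonal to all of $L^\perp$. By Observation~\ref{obs:blocks}, the restriction of $\omega$ to the flow spaces of the gadgets is the direct sum of the forms of the systems $A^\Gamma$.
\qed\end{proof}

\section{Additional Material for Section~\ref{sec:comp}}

\begin{proof}[of Lemma~\ref{lem:K33}]
Let $y_{ij}$ be the flow from $p_i$ to $q_j$. The matrix $(y_{ij})$ has zero row and column sums, so $y_{11},y_{12},y_{21},y_{22}$ are coordinates on $Z(K_{3,3})$. By Observation~\ref{obs:cubic},
\[ 2\,\omega_A=\sum_{i=1}^3a_i\;y_{i1}\wedge y_{i2}+\sum_{j=1}^3b_j\;y_{1j}\wedge y_{2j}. \]
In these coordinates $2\,\omega_A$ has the matrix
\[ \begin{pmatrix}
0&a_1+a_3&b_1+b_3&a_3+b_3\\
-a_1-a_3&0&b_3-a_3&b_2+b_3\\
-b_1-b_3&a_3-b_3&0&a_2+a_3\\
-a_3-b_3&\ -b_2-b_3\ &\ -a_2-a_3\ &0
\end{pmatrix}. \]
It is nonzero, because $a_3+b_3$ and $b_3-a_3$ cannot both vanish. Its Pfaffian is
\[ (a_1+a_3)(a_2+a_3)-(b_1+b_3)(b_2+b_3)+b_3^2-a_3^2, \]
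which equals $(a_1a_2+a_2a_3+a_3a_1)-(b_1b_2+b_2b_3+b_3b_1)$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:K34}]
Let $U$ be the group of vectors in $\Z^4$ with coordinate sum zero. A flow is a pair $(r,s)\in U\times U$, where $r_i$, $s_i$ and $-r_i-s_i$ are the amounts flowing from $p_i$ to $q_1$, $q_2$ and $q_3$. Write $A_j$ for the bilinear form on $U$ given by the matrix at $q_j$, and put
\[ Q(r,s)=a\,(r_1s_1+r_2s_2+r_3s_3)+b\,r_4s_4 . \]
By Observation~\ref{obs:cubic},
\begin{align}
2\,\omega_A\bigl((r,s),(r',s')\bigr)={}&Q(r,s')-Q(s,r')\notag\\
&+A_1(r,r')+A_2(s,s')+A_3(r+s,r'+s').\label{eq:K34}
\end{align}
As $A_3$ is alternating, this gives
\begin{equation}\label{eq:diag}
2\,\omega_A\bigl((r,0),(0,r)\bigr)=Q(r,r).
\end{equation}

(i) For $r=(1,-1,0,0)$ we have $Q(r,r)=2a\ne0$, so $\rk A\ge2$. Suppose that $\rk A=2$, and write $\omega_A=\alpha\wedge\beta$. Since $U$ has rank three, there is a nonzero $r\in U$ with $\alpha(r,0)=\beta(r,0)=0$. By~\eqref{eq:diag}, $Q(r,r)=0$. This is impossible if $a=b$, because $Q$ is then definite.

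(ii) It is enough to treat $a=1$ and $b=-3$, since we can afterwards multiply all matrices by $a$. Use $r_1,r_2,r_3$ as coordinates on $U$. In these coordinates, let
\[ A_1=\begin{pmatrix}0&1&3\\-1&0&5\\-3&-5&0\end{pmatrix},\quad
A_2=\begin{pmatrix}0&-3&-1\\3&0&5\\1&-5&0\end{pmatrix},\quad
A_3=\begin{pmatrix}0&1&-1\\-1&0&-3\\1&3&0\end{pmatrix}. \]
Each of these forms comes from an odd $4\times4$ matrix: append a fourth column with entries $1$ and a fourth row with entries $-1$ off the diagonal. The new entries contribute nothing on $U$. The matrix of $Q$ in our coordinates has $-2$ on the diagonal and $-3$ elsewhere. Define functionals on $U$ by
\[ \alpha_1=r_1+r_2,\qquad \beta_1=r_3-r_1,\qquad \alpha_2=r_1+r_3,\qquad \beta_2=-2r_1-r_2-3r_3 . \]
Comparing entries shows that
\begin{gather*}
A_1+A_3=2\,\alpha_1\wedge\beta_1,\qquad A_2+A_3=2\,\alpha_2\wedge\beta_2,\\
Q(r,s)+A_3(r,s)=2\bigl(\alpha_1(r)\beta_2(s)-\beta_1(r)\alpha_2(s)\bigr).
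\end{gather*}
By~\eqref{eq:K34}, these identities say that $\omega_A=\alpha\wedge\beta$, where $\alpha(r,s)=\alpha_1(r)+\alpha_2(s)$ and $\beta(r,s)=\beta_1(r)+\beta_2(s)$. So $\rk A=2$.

(iii) Keep the matrices from~(ii), and change $b$ from $-3$ to $1$. This adds $2(r_4s_4'-s_4r_4')$ to $\omega_A$, so $\rk_2A\le2$.

For the second statement, give each $p_i$ the rotation $(q_1,q_2,q_3)$. Choose the rotations at the $q_j$ so that $p_2$ follows $p_1$ at $q_2$, $p_3$ follows $p_2$ at $q_3$, and $p_1$ follows $p_3$ at $q_1$. Then the cycle $q_1p_1q_2p_2q_3p_3$ bounds a face, so there are at least two faces. By Euler's formula the resulting surface has genus at most $2$. Hence the rank is at most $4$, by~\eqref{eq:int}.
\qed\end{proof}

In the last proof we express addition by multiplication and successor, using Robinson's identity~\cite{R49}.

\begin{proof}[of Lemma~\ref{lem:arith}]
Write a straight-line program of polynomial length that computes $P$ from the inputs $x_1,\ldots,x_n$ and the constants $1$ and $-1$, using additions and multiplications. Introduce a variable for each input and for each intermediate result. The constants are represented by $u$ and $t$. Include the equation $t\cdot t=u$.

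Suppose that $u=1$ and $t=-1$. Then the literals $1-u$ and $1-t$ equal $0$ and $2$. With a bounded number of new variables and product equations we can form
\[ xy,\qquad 2x=(1-t)x,\qquad 1+x=1-tx, \]
and we can require that $x=y$ by the equation $x\cdot u=y$. This takes care of the multiplications in the program.

For an addition $z=x+y$, form $X=1+2x$, $Y=2y$ and $Z=1+2z$, and require that
\[ (1+XZ)(1+YZ)=1+Z^2(1+XY). \]
Both sides are built from the operations just listed. Their difference is
\[ Z(X+Y-Z)=2Z(x+y-z). \]
We have $Z\ne0$, because $2$ is not invertible in $\Z$ or in $\Zt$. So the requirement is equivalent to $z=x+y$.

Finally, if $r$ is the output of the program, include the equation $(1-t)\cdot r=1-u$, which says that $2r=0$. The resulting system $\Sigma$ satisfies~(i).

For~(ii), run the program over $\Z$ with all inputs equal to $0$ and with $t=-1$. This satisfies every equation except possibly the last, and the last holds modulo $2$. Replace the value of each variable by its residue in $\{0,1\}$. Then $u=t=1$ and every equation holds modulo $2$. Both sides of every equation now lie in $\{0,1\}$, so they are equal.
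\qed\end{proof}

\end{document}
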